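\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\GL}{GL}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_n^{(2)}}
\newcommand{\remark}{{\bf Remark: }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf $B$-orbits of $2$-nilpotent matrices by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of M. Boos and M. Reineke, the conjugacy classes of square-zero matrices under the upper-triangular group correspond to oriented link patterns, and inclusions between their closures are decided by counting arrows. We give a short proof which relies on linear algebra and on no cited result. Its main point is that exchanging two neighbouring vertices of a pattern changes the table of invariants only by rounding certain averages the other way. The same observation yields the minimal degenerations.
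\end{abstract}

\section{Introduction}

When a group of matrices acts with finitely many orbits, one hopes to label the orbits combinatorially and to describe their closures by rank conditions. Nilpotent conjugacy classes and Schubert cells are the classical models.

For the upper-triangular group acting by conjugation on matrices of square zero, this was achieved by A. Melnikov \cite{M1,M2} for upper-triangular matrices, and by B. Rothbach \cite{Ro} and by M. Boos and M. Reineke \cite{BR} for all matrices. The proof in \cite{BR} goes through representations of finite-dimensional algebras. Later treatments use spherical varieties or the Bruhat order of a finite or affine Weyl group.

The purpose of this note is to prove the full theorem without any of these tools. We state it and review the earlier work in section \ref{known}. The orbits are classified in section \ref{class} by one minimal choice of basis. In section \ref{round} we observe that one row and one column of the table of invariants can be recovered from the other entries by averaging and rounding. Since rounding is monotone, the closure criterion follows in section \ref{crit} by an induction of a few lines. Finally, section \ref{min} derives the minimal degenerations from the same lemma.

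\section{The setup}

We begin with notation, the statement to be proved, and the invariants on which the proof rests.

Let $K$ be an algebraically closed field of any characteristic. The group $B\subset\GL_n(K)$ of invertible upper-triangular matrices acts on $\N=\{A\in M_n(K)\mid A^2=0\}$ by $g\cdot A=gAg^{-1}$, and $\Orb_A$ is the orbit of $A$. Let $U_i=\langle e_1,\ldots,e_i\rangle$ for $0\le i\le n$ be the standard flag. The {\it height} $h(v)$ of a vector $v$ is the least $i$ with $v\in U_i$. We write $E_{i,j}$ for the matrix units and put $e_0=0$ and $E_{0,j}=0$.

An {\it oriented link pattern}, or simply a {\it pattern}, is a directed graph $\pi$ without loops on $\{1,\ldots,n\}$ in which no vertex lies on two arrows. Each vertex is thus a source, a target, or isolated. We put $\pi(j)=i$ if there is an arrow $j\to i$, and $\pi(j)=0$ if $j$ is not a source. A function $c:\{1,\ldots,n\}\to\{0,\ldots,n\}$ arises in this way exactly when no non-zero value is taken twice and $c(i)=0$ for every non-zero value $i$. We identify $\pi$ with the matrix in $\N$ defined by $\pi e_j=e_{\pi(j)}$.

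\subsection{The theorem of M. Boos and M. Reineke}\label{known}

Let $p^\pi_l$ count the vertices $j\le l$ which are isolated or targets. Let $q^\pi_{k,l}$ be $p^\pi_l$ plus the number of arrows $j\to i$ with $j\le l$ and $i\le k$.

\begin{theorem}\label{main}{\rm\cite[Theorems 3.4 and 4.3]{BR}}
\begin{enumerate}
\item Each $B$-orbit in $\N$ contains exactly one pattern.
\item For patterns $\sigma$ and $\pi$, we have $\Orb_\sigma\subset\overline{\Orb_\pi}$ if and only if $p^\pi_l\le p^\sigma_l$ and $q^\pi_{k,l}\le q^\sigma_{k,l}$ for all $k,l=1,\ldots,n$.
\end{enumerate}
\end{theorem}

In \cite{BR}, part 1 is obtained from an Auslander-Reiten quiver computed by covering theory, and part 2 from G. Zwara's theorem that degenerations over a representation-finite algebra are detected by dimensions of Hom spaces. M. Bender \cite{Be} describes the closures through reduced words and the weak order of a spherical variety. M. Bender and N. Perrin \cite{BP} develop this approach, with resolutions of Bott-Samelson type, and in their section 7.3 give a shorter proof of Rothbach's description of the closures. P.-E. Chaput, L. Fresse and T. Gobet \cite{CFG} deduce a Weyl group description of the order from the criterion of \cite{BR}. J. Gandini, P. M\"oseneder Frajria and P. Papi \cite{GMP} treat all Lie types, by means of the Bruhat order on affine involutions and an earlier theorem on abelian ideals.

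Several ideas below come from elsewhere. The basis in section \ref{class} adapts the normal form of S. Barannikov \cite{Ba} for filtered complexes, familiar from persistent homology. Induction along minimal parabolic subgroups, governed by a lifting property, is the method of R. Richardson and T. Springer \cite{RS}. It is applied to these orbits in \cite{Be,BP,GMP}, which are the closest precedents, and \cite{Be,BP} also start from an orbit whose closure is a linear space. Our weights in section \ref{round} play the part of the affine involutions of \cite{GMP}.

The simplification lies in Lemma \ref{lift}, which proves the lifting property directly for the numbers $p$ and $q$, for matrices of all ranks at once. As a result we need no Bruhat decomposition, reduced words, orbit dimensions or resolutions, and no translation between a Bruhat order and rank conditions. We have not had access to \cite{Ro} or to the details of the proof in \cite[7.3]{BP}, so we claim no priority over them for individual steps.

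\subsection{The table of invariants}

For a matrix $A$ and $0\le k,l\le n$, define
$$q_{k,l}(A)=\dim\{v\in U_l\mid Av\in U_k\}.$$
This number is $B$-invariant. It equals $l$ minus the rank of the submatrix of $A$ in the rows $>k$ and the columns $\le l$, so every condition $q_{k,l}(A)\ge a$ is closed. For a pattern,
\begin{equation}\label{count}
q_{k,l}(\pi)=\#\{j\le l\mid \pi(j)\le k\}.
\end{equation}
Thus $q_{0,l}(\pi)=p^\pi_l$, and $q_{k,l}(\pi)=q^\pi_{k,l}$ for $k,l\ge1$. The table $(q_{k,l}(\pi))$ determines $\pi$, because $\pi(l)$ is the least $k$ with $q_{k,l}(\pi)>q_{k,l-1}(\pi)$. We therefore obtain a partial order on patterns by setting
$$\sigma\preceq\pi\quad\Longleftrightarrow\quad q_{k,l}(\sigma)\ge q_{k,l}(\pi)\ \mbox{ for all }0\le k,l\le n.$$
Part 2 of Theorem \ref{main} says that $\sigma\in\overline{\Orb_\pi}$ if and only if $\sigma\preceq\pi$.

\section{Classification of orbits}\label{class}

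Suppose that $v_1,\ldots,v_n$ are vectors with
\begin{equation}\label{basis}
h(v_j)=j\quad\mbox{and}\quad Av_j=v_{\pi(j)}\quad\mbox{for all }j,
\end{equation}
where $v_0=0$. They are the columns of a matrix $b\in B$ with $A=b\cdot\pi$. So our task is to find such vectors.

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $A^2=0$. For each $j$, choose $v_j$ of height $j$ such that $\pi(j):=h(Av_j)$ is as small as possible.

No non-zero value of $\pi$ is taken twice. Indeed, if $\pi(j)=\pi(j')>0$ with $j<j'$, then subtracting a suitable multiple of $v_j$ from $v_{j'}$ lowers $h(Av_{j'})$ and keeps $h(v_{j'})$.

If $i=\pi(j)>0$, then $Av_j$ is a vector of height $i$ which is killed by $A$. Hence $\pi(i)=0$, and we may replace $v_i$ by $Av_j$. Thus $\pi$ is a pattern, and these replacements, which change no $v_j$ with $\pi(j)>0$, achieve (\ref{basis}). The pattern is unique because it is determined by the invariants $q_{k,l}(A)$.
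\end{proof}

\remark The classification is also phrased in \cite{BR} for quiver representations of dimension vector $(1,\ldots,n)$ with injective maps along the arm. Such a representation is just a complete flag with a square-zero operator. The basis (\ref{basis}) splits it into their summands $\mathcal{U}_{i,j}$, one for each arrow $j\to i$, and $\mathcal{V}_i$, one for each isolated vertex $i$.

\section{Orbit closures}

We compare patterns by exchanging neighbouring vertices until the sequence $\pi(1),\ldots,\pi(n)$ is weakly increasing. Given $1\le m<n$, let $s$ be the permutation matrix which interchanges $e_m$ and $e_{m+1}$. Then $s\cdot\pi$ is the pattern $\pi$ with the vertices $m$ and $m+1$ exchanged.

\subsection{Averaging and rounding}\label{round}

Define the {\it weight} of a vertex $j$ in a pattern $\pi$ by
$$w(j)=\begin{cases} i&\mbox{if there is an arrow }j\to i,\\ 0&\mbox{if $j$ is isolated},\\ i-n-1&\mbox{if there is an arrow }i\to j.\end{cases}$$
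By (\ref{count}), this single number governs the increments of the table of $\pi$ in both directions:
\begin{equation}\label{incr}
q_{k,j}-q_{k,j-1}=\delta_{w(j)\le k},\qquad q_{j,l}-q_{j-1,l}=\delta_{w(j)\le l-n-1}.
\end{equation}
Here $\delta$ is $1$ if the inequality holds and $0$ otherwise.

Passing from $\pi$ to $s\cdot\pi$ reverses the comparison between $w(m)$ and $w(m+1)$. Indeed, if $m$ and $m+1$ are not joined, their weights are interchanged. If they are joined, their weights have opposite signs, and the signs are interchanged. The two weights are equal only if both vertices are isolated, and then $s\cdot\pi=\pi$. We can thus write, in a unique way,
$$\{\pi,s\cdot\pi\}=\{\pi^-,\pi^+\},$$
where $w(m)\le w(m+1)$ in $\pi^-$ and $w(m)\ge w(m+1)$ in $\pi^+$.

\begin{lemma}\label{lift}
We have $\pi^-\preceq\pi^+$. If $\sigma\preceq\pi$, then $\sigma^-\preceq\pi^-$ and $\sigma^+\preceq\pi^+$.
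\end{lemma}

\begin{proof}
Since $s$ preserves $U_i$ for $i\ne m$, the tables of $\pi$, $\pi^-$ and $\pi^+$ agree outside row $m$ and column $m$. Let $x,y,z$ be the entries in positions $m-1,m,m+1$ of any row or column. By (\ref{incr}), the differences $y-x$ and $z-y$ lie in $\{0,1\}$, with $y-x\ge z-y$ for $\pi^-$ and $y-x\le z-y$ for $\pi^+$. Hence
$$y=\Big\lceil\frac{x+z}{2}\Big\rceil\ \mbox{ for }\pi^-,\qquad y=\Big\lfloor\frac{x+z}{2}\Big\rfloor\ \mbox{ for }\pi^+.$$
These rules recover the tables of $\pi^-$ and $\pi^+$ from the common entries: first fill in $(k,m)$ for $k\ne m$, then $(m,l)$ for all $l$. Both rules are weakly increasing in $x$ and $z$, and the first never gives less than the second. All three claims follow.
\end{proof}

\subsection{The closure criterion}\label{crit}

Two matrix calculations supply the geometry, according to whether the sequence $\pi(1),\ldots,\pi(n)$ has a descent or not.

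\begin{lemma}\label{stable}
If $\pi(m)>\pi(m+1)$, then $\overline{\Orb_\pi}$ is stable under $s$.
\end{lemma}

\begin{proof}
For $t\in K$, put $u_t=1+tE_{m+1,m}$ and $b_t=1-tE_{\pi(m+1),\pi(m)}\in B$. As $m$ is a source, row $m$ of $\pi$ vanishes, so $u_t\pi=\pi$. As $\pi e_{\pi(m+1)}=\pi^2e_{m+1}=0$, we also have $\pi b_t^{-1}=\pi$. Therefore
$$u_t\cdot\pi=\pi u_{-t}=\pi-tE_{\pi(m+1),m}=b_t\pi=b_t\cdot\pi\in\Orb_\pi.$$
Let $P$ be the group of invertible matrices preserving all $U_i$ with $i\ne m$; it is open in a linear space. The products $bu_t$ with $b\in B$ and $t\in K$ are the $g\in P$ with $g_{m+1,m+1}\ne0$, so they are dense in $P$. They send $\pi$ into $\Orb_\pi$, whence $P\cdot\pi\subset\overline{\Orb_\pi}$. Since $sB\subset P$, we get $s\cdot\Orb_\pi\subset\overline{\Orb_\pi}$, and the claim follows by taking closures.
\end{proof}

\begin{lemma}\label{base}
If $\pi(1)\le\ldots\le\pi(n)$ and $\sigma\preceq\pi$, then $\sigma(j)\le\pi(j)$ for all $j$, and $\sigma\in\overline{\Orb_\pi}$.
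\end{lemma}

\begin{proof}
We have $q_{\pi(j),j}(\sigma)\ge q_{\pi(j),j}(\pi)=j$, which by (\ref{count}) forces $\sigma(j)\le\pi(j)$. So $\sigma$ lies in the linear space
$$L=\{A\in M_n(K)\mid h(Ae_j)\le\pi(j)\mbox{ for all }j\}.$$
The sources of $\pi$ are the vertices $j>d$ for some $d$. Hence all targets are $\le d$, and every $A\in L$ kills $U_d$. On a dense open subset of $L$ we have $h(Ae_j)=\pi(j)$ for all $j$. For such $A$, put $v_{\pi(j)}=Ae_j$ for $j>d$, and $v_i=e_i$ if $i$ is not a target. Then (\ref{basis}) holds, so $A\in\Orb_\pi$. Thus $L\subset\overline{\Orb_\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
If $\sigma\in\overline{\Orb_\pi}$, then $\sigma\preceq\pi$, because the conditions $q_{k,l}(A)\ge q_{k,l}(\pi)$ are closed and $B$-invariant.

Conversely, let $\sigma\preceq\pi$. We use induction on $\pi$ in the finite poset of patterns. By Lemma \ref{base}, we may assume that $\pi(m)>\pi(m+1)$ for some $m$. Then $w(m)>w(m+1)$, so $\pi=\pi^+\ne\pi^-$. Lemma \ref{lift} gives $\sigma^-\preceq\pi^-\prec\pi$, hence $\sigma^-\in\overline{\Orb_{\pi^-}}$ by induction. By Lemma \ref{stable}, the closed set $\overline{\Orb_\pi}$ is stable under $s$ as well as $B$. It therefore contains $\pi^-=s\cdot\pi$, hence $\sigma^-$, hence $\sigma\in\{\sigma^-,s\cdot\sigma^-\}$.
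\end{proof}

\subsection{Minimal degenerations}\label{min}

The proof of Theorem \ref{main} is complete. We now recover the list of minimal degenerations in \cite[Theorem 4.6]{BR}, obtained there from further results of G. Zwara and K. Bongartz. We say that $\pi$ {\it covers} $\sigma$ if $\sigma\prec\pi$ and no pattern lies strictly between them.

\begin{theorem}\label{cover}
If $\pi$ covers $\sigma$, then $\sigma$ arises from $\pi$ by erasing one arrow or by exchanging two vertices.
\end{theorem}

\begin{proof}
We again use induction on $\pi$. First let $\pi(1)\le\ldots\le\pi(n)$, so that $\sigma\le\pi$ pointwise by Lemma \ref{base}. Take the least $j$ with $i:=\sigma(j)<\pi(j)$, and let $\tau$ be the function $\pi$ with its value at $j$ replaced by $i$. If $i=0$, this erases an arrow. If $i>0$, then $i$ is isolated in $\pi$. Indeed, it is not a source, being smaller than the target $\pi(j)$; it differs from $\pi(j')=\sigma(j')$ for $j'<j$; and it is smaller than $\pi(j')$ for $j'\ge j$. In this case $\tau$ is $\pi$ with the vertices $i$ and $\pi(j)$ exchanged. In both cases $\sigma\le\tau\le\pi$ pointwise, so $\sigma\preceq\tau\prec\pi$ by (\ref{count}), and $\sigma=\tau$.

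Now let $\pi(m)>\pi(m+1)$, so that $\pi^-\prec\pi^+=\pi$. If $\sigma\preceq\pi^-$, then $\sigma=\pi^-=s\cdot\pi$ and we are done. Assume $\sigma\not\preceq\pi^-$. Since $\sigma^-\preceq\pi^-$, we have $\sigma=\sigma^+$ and $\sigma^-=s\cdot\sigma\prec s\cdot\pi=\pi^-$. If $\sigma^-\preceq\tau\preceq\pi^-$, then $\sigma\preceq\tau^+\preceq\pi$ by Lemma \ref{lift}. So $\tau^+$ is $\sigma$ or $\pi$, and $\tau\in\{\sigma^-,\sigma,\pi^-,\pi\}$. The relation $\tau\preceq\pi^-$ excludes $\sigma$ and $\pi$. Thus $s\cdot\pi$ covers $s\cdot\sigma$. The claim holds for this pair by induction, and it is preserved when we apply $s$.
\end{proof}

\begin{corollary}
Every minimal degeneration changes a pattern on at most four vertices. Renumbered in increasing order, these vertices carry a covering pair in one of three posets: the patterns on two vertices, the patterns on three vertices with one arrow, or the patterns on four vertices with two arrows.
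\end{corollary}

\begin{proof}
Let $\pi$ cover $\sigma$. Let $S$ consist of the ends of the erased arrow, or of the two exchanged vertices and the vertices joined to them. The exchanged vertices are not both isolated, so the restrictions of $\pi$ and $\sigma$ to $S$ lie in one of the three posets. Consider all patterns which agree with $\pi$ outside $S$ and have no arrow between $S$ and its complement. The vertices outside $S$ contribute the same amount to (\ref{count}) for all of them. Hence they are ordered as their restrictions to $S$ are, and a covering pair restricts to a covering pair.
\end{proof}

\remark Writing a pattern as the word $\pi(1)\ldots\pi(n)$ and evaluating (\ref{count}), we find the three posets to be
\begin{gather*}
20\succ01\succ00,\\
300\succ\{200,030\}\succ\{010,002\}\succ001,\\
4300\succ\{3400,4020\}\succ\{0410,2040,3002\}\\
\qquad\succ\{0140,0301,2003\}\succ\{0021,0103\}\succ0012.
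\end{gather*}
Each pattern covers precisely the patterns of the next group, except that the pairs $(0410,2003)$, $(2040,0301)$ and $(3002,0140)$ are incomparable. These are the three diagrams of \cite[Theorem 4.6]{BR}.

\begin{thebibliography}{10}

\bibitem{Ba} S. Barannikov, {\it The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{Be} M. Bender, {\it On singularities in $B$-orbit closures of $2$-nilpotent matrices}, arXiv:1311.2424.

\bibitem{BP} M. Bender, N. Perrin, {\it Singularities of closures of $B$-conjugacy classes of nilpotent elements of height $2$}, Transform. Groups 24 (2019), 741--768. Section numbers refer to arXiv:1412.5654.

\bibitem{BR} M. Boos, M. Reineke, {\it $B$-orbits of $2$-nilpotent matrices and generalizations}, arXiv:1004.1996.

\bibitem{CFG} P.-E. Chaput, L. Fresse, T. Gobet, {\it Parametrization, structure and Bruhat order of certain spherical quotients}, arXiv:2001.04411.

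\bibitem{GMP} J. Gandini, P. M\"oseneder Frajria, P. Papi, {\it Nilpotent orbits of height $2$ and involutions in the affine Weyl group}, arXiv:1908.01337.

\bibitem{M1} A. Melnikov, {\it $B$-orbits in solutions to the equation $X^2=0$ in triangular matrices}, J. Algebra 223 (2000), 101--108.

\bibitem{M2} A. Melnikov, {\it Description of $B$-orbit closures of order $2$ in upper-triangular matrices}, Transform. Groups 11 (2006), 217--247.

\bibitem{RS} R. W. Richardson, T. A. Springer, {\it The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990), 389--436.

\bibitem{Ro} B. Rothbach, {\it Borel orbits of $X^2=0$ in $\mathfrak{gl}_n$}, Ph.D. thesis, University of California, Berkeley, 2009.

\end{thebibliography}

\end{document}
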